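# Band Sums and Reducible Dehn Surgeries

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $K$ be a non-trivial knot in $S^3$ with exterior $M$. For a slope $\alpha$, write $M(\alpha)=M\cup V_\alpha$ for the Dehn filling, and call the core $K_\alpha$ of the solid torus $V_\alpha$ the *dual knot*. If $K$ is a cable (torus knots included) and $\alpha$ is the cabling slope, then $M(\alpha)$ is reducible. The Cabling Conjecture of González-Acuña and Short [GS] says that there are no other reducible surgeries.

A reducing slope is integral [GL1], and the resulting manifold has a lens space summand [GL2]. The conjecture holds for satellite knots [Sch], strongly invertible knots [EM], alternating knots [MT], and knots of bridge number at most 5 [Gro]. Greene [Gr] proved it when $M(\alpha)$ is a connected sum of lens spaces.

Here we study the position of the dual knot. A reducing sphere $\widehat P\subset M(\alpha)$ is *minimal* if no reducing sphere meets $K_\alpha$ in fewer points. A *$w$-tube* is a ball $D^2\times I$ meeting $\widehat P$ in $D^2\times\partial I$, such that $K_\alpha$ misses $\partial D^2\times I$ and meets each end disk in exactly $w$ points.

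**Theorem 0.1.** *Suppose that $K$ is not a cable and that $\widehat P$ is a minimal reducing sphere in $M(\alpha)$. Then one side of $\widehat P$ is a punctured lens space $L$, and either*

1. *$L=\mathbb{RP}^3$, or*
2. *the other side contains a $w$-tube with $w\ge4$.*

That one side is a punctured lens space follows from [GL2]; the dichotomy is new. Since $H_1(M(\alpha))$ is cyclic, (1) can occur only for slopes congruent to 2 modulo 4. The theorem falls short of the full conjecture, since we do not exclude (1) or (2). It needs no bound on the bridge number or on $|\widehat P\cap K_\alpha|$.

The proof uses a second result, which establishes Property P for band sums in every closed orientable 3-manifold $Y$. Let $K_1,K_2\subset Y$ be knots on opposite sides of a separating sphere. Join them by a band $b$, which may cross the sphere many times, to get a knot $K_b$. The *linking circle* of $b$ is the boundary of a small disk meeting $b$ in a cocore. We call the band *trivial* if this circle bounds a disk in $Y-K_b$, as happens for a connected sum.

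**Theorem 0.2.** *If a non-trivial Dehn surgery on $K_b\subset Y$ yields $S^3$, then the band is trivial.*

For $Y=S^3$, Property P for band sums goes back to Thompson [Th]. Surgery on the linking circle is a familiar device in that setting; see also [Ga3].

We outline the proof of Theorem 0.1. The great webs of Gordon and Luecke give a disk $D\subset S^3$ that meets $K$ coherently and whose boundary meets the reducing sphere in few points. Section 1 collects what we need about such disks, and Section 2 proves Theorem 0.2. Suppose (1) and (2) both fail. In Section 3 we find a Scharlemann cycle all but one of whose edges are parallel on $\widehat P$. These edges are the beginning of a band joining two strands of $K_\alpha$.

The main step, in Section 4, lengthens this band. We glue the faces of $D$ together in a new way, and a count shows that one of the resulting singular disks runs over a single handle. The Loop Theorem then gives another minimal sphere, for which the band is longer. In Section 5 we repeat this until $K_\alpha$ is exhibited as a non-trivial band sum, contrary to Theorem 0.2.

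## §1. Preliminaries

*Except in Section 2, we assume that $K$ is not a cable and that $M(\alpha)$ is reducible.* By [GL1] and [Ga1], $\alpha$ is a non-zero integer, so $H_1(M(\alpha))$ is finite cyclic and every sphere in $M(\alpha)$ separates. By [Gr],
$$M(\alpha)\text{ is not a connected sum of lens spaces.}\tag{$*$}$$

Let $\widehat P$ be a minimal reducing sphere. It meets $V_\alpha$ in meridian disks $u_x$, $x\in\mathbb Z/p$, numbered in order along $V_\alpha$. By minimality, $P=\widehat P\cap M$ is incompressible and $\partial$-incompressible. The number $p$ is even, and $p\ge4$ because $K$ is not a cable. Let $H_x$ be the part of $V_\alpha$ between $u_x$ and $u_{x+1}$.

We use the following standard fact repeatedly.

**Lemma 1.1.** *Let $Z$ be a 1-handle attached to one side of $\widehat P$, and let $\widehat T$ be the torus obtained by tubing $\widehat P$ along $Z$. Suppose a disk on that side, outside $Z$, has boundary on $\widehat T$ running over $Z$ algebraically $k\ne0$ times. Compressing $\widehat T$ gives a sphere $\widehat P'$. After a small isotopy, $\widehat P$ and $\widehat P'$ cobound a twice punctured lens space of order $|k|$, which is $S^2\times I$ if $|k|=1$.* $\square$

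A *web* is a pair $(\widehat P,D)$ such that:

- $\widehat P$ is a minimal reducing sphere;
- $D\subset S^3$ is a disk meeting $K$ in $v\geq1$ points, all of the same sign;
- the curve $c=\partial D\subset\operatorname{Int}M$ meets $P$ in at most $p-2$ points.

The *vertices* of $D$ are the disks of $D\cap N(K)$. The boundary of each meets $\partial u_x$ once, at a point *labeled* $x$. An arc of $D\cap P$ is an *edge* if both its ends are on vertices, and a *ghost* if it runs from a vertex to $c$. Let $G\subset D$ be the graph formed by the vertices and edges. By the parity rule [CGLS], the two labels of an edge have opposite parity. On $\widehat P$, an edge with labels $x,y$ joins $u_x$ to $u_y$; we call it an $\{x,y\}$-edge.

We always remove circles of $D\cap P$ that bound disks in $D\cap M$. This is done by innermost disk isotopies of $P$, which preserve the edges and do not increase $|c\cap P|$.

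A *face* is a complementary disk of $G$ that misses $c$. Its boundary alternates between edges and *corners*. A corner running from label $x$ to label $x+1$ has *type* $H_x$. A face whose corners all have the same type is a *Scharlemann face*. If it has $l$ corners, of type $H_0$, then its edges cut $\widehat P-(u_0\cup u_1)$ into $l$ disks, called its *regions*.

**Lemma 1.2.** (Cf. [GL3].) *Let $\sigma$ be a Scharlemann face with $l$ corners of type $H_0$.*

1. *$l\ge2$, and the side of $\widehat P$ containing $\sigma$ is a punctured lens space of order $l$. Removing a neighborhood of $H_0\cup\sigma$ from this side leaves a ball $B_\sigma$.*
2. *Every Scharlemann face has corners of type $H_0$.*
3. *No region of $\sigma$ contains more than $(p-2)/2$ of the disks $u_x$.*

*Proof.* (1) The sphere given by Lemma 1.1 meets $K_\alpha$ in $p-2$ points, so it is inessential.

(2) A Scharlemann face on the other side would contradict $(*)$. One of another type on the same side would give a punctured lens space inside $B_\sigma$.

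(3) Suppose a region contains $a$ of the $u_x$. A regular neighborhood of the union of $H_0$, $\sigma$ and the other regions is a punctured lens space. Its boundary is a reducing sphere meeting $K_\alpha$ in $2+2(p-2-a)$ points, and this number is at least $p$. $\square$

From now on Scharlemann faces have type $H_0$. We call the side containing $H_0$ *black* and the other side *white*.

Leaving each vertex along the arc labeled $x$, one eventually reaches a ghost or runs around a cycle, called an *$x$-cycle*. A web is *tight* if it has a Scharlemann face and has no $x$-cycle for $x\ne0,1$. In a tight web each of these $p-2$ labels has a ghost. Hence each has exactly one, the labels $0,1$ have none, and every point of $c\cap P$ is the end of a ghost. For $x\neq0,1$, the edges carrying the label $x$ form a spanning tree of $G$.

**Proposition 1.3.** (Gordon–Luecke, Hoffman.) *Every minimal reducing sphere belongs to a tight web.*

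*Proof.* By [GL2], a suitable level sphere for $K$ contains a great $(p-2)$-web. A regular neighborhood of this graph and its interior faces is a disk $D$ as above. It contains a Scharlemann cycle, and by [Ho] every $x$-cycle in it is a Scharlemann cycle. See [Zu, §2] for these statements in the present setting. $\square$

The next lemma is Zufelt's divisibility argument [Zu, §3].

**Lemma 1.4.** *Let $(\widehat P,D)$ be tight.*

1. *Let $R\subset\widehat P$ be a disk bounded by two $\{x,y\}$-edges and arcs of $\partial u_x$ and $\partial u_y$, containing none of $u_x,u_y,u_0,u_1$. Then the interiors of the two arcs contain equally many edge ends, and $R$ contains an even number of the $u_z$.*
2. *If $\sigma$ is a Scharlemann face with $l$ corners, then $v=l(m+1)$ for some $m\ge0$. Each region of $\sigma$ has exactly $m$ edge ends in the interior of its arc on $\partial u_0$, and $m$ in the interior of its arc on $\partial u_1$.*

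*Proof.* (1) Each $u_z$ in $R$ meets $v-1$ edges, and edges join odd labels to even labels. So the difference of the two numbers of ends is, up to sign, $v-1$ times the difference between the numbers of odd and even $u_z$ in $R$. Both numbers of ends lie between $0$ and $v-2$. Hence both differences vanish.

(2) The corners of $\sigma$ cut $H_0\cap\partial M$ into $l$ strips. Each joins the arc of one region on $\partial u_0$ to the arc of another on $\partial u_1$, and these two arcs contain equally many edge ends. Since $\partial\sigma$ is connected, the strips permute the regions in a single cycle. Now apply (1). $\square$

Finally we record a count in the spirit of [DH] and [HM]. Traverse the boundary of a face so that each corner runs from a label $a$ to $a+1$. An $\{a,b\}$-edge then leads from type $H_{a-1}$ to type $H_b$ on one side, and from $H_{b-1}$ to $H_a$ on the other. Fix a label $x$ and order the types by
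$$H_x<H_{x+1}<\dots<H_{x-1}.$$
A side of an edge is an *ascent* if it leads to a strictly larger type. The following is immediate.

**Lemma 1.5.** *An edge carrying the label $x$ has no ascent, and every other edge has exactly one. A closed circuit of edges and corners has an ascent unless all its corners have the same type.* $\square$

This uses only that the labels are cyclically ordered and that the two labels of each edge are distinct.

## §2. Band sums

**Lemma 2.1.** *Let $J$ be a knot of winding number zero in a solid torus $V$. If $\partial V$ is compressible after a non-trivial surgery on $J$, then $J$ lies in a ball.*

*Proof.* Suppose $J$ does not lie in a ball. We use two facts about such knots. If a non-trivial surgery gives a solid torus, then the knot is a 0- or 1-bridge braid, and so has non-zero winding number [Ga2]. If a surgery is reducible, then the knot is a cable and the slope is the cabling slope [Sch].

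An irreducible orientable manifold with compressible torus boundary is a solid torus. So our surgery is reducible, and is the cabling surgery on a cable of some $J'\subset V$. The result is the connected sum of a lens space and a non-integral surgery on $J'$. The latter summand has compressible boundary. The knot $J'$ also has winding number zero and does not lie in a ball, so this surgery is again a cabling surgery. But cabling slopes are integral. $\square$

*Proof of Theorem 0.2.* Let $S$ be the sphere separating $K_1$ from $K_2$. Let $C=\partial\Delta$ be the linking circle, where $\Delta$ meets the band in a cocore. Let $Y_0$ be obtained by surgery on $C$ with the framing given by $\Delta$. Then $\Delta$ caps off to a sphere $\widehat\Delta\subset Y_0$.

Cutting $Y_0$ along $\widehat\Delta$ gives $Y$ with two balls removed, one on each side of $\Delta$. Each ball is attached to one of the $K_i$ by half of the band. Slide the balls along the half bands. This identifies the cut-open pair with $(Y,K_1\cup K_2)$ minus two small balls, one centered on each $K_i$. The sphere $S$ separates these balls and misses the link. It therefore gives a non-separating sphere in $Y_0-K_b$.

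Now perform the given surgery on $K_b$, and let $J\subset S^3$ be its dual knot. We have shown that a surgery on $C\subset S^3$ contains a non-separating sphere. By Property R [Ga1], $C$ is unknotted in $S^3$.

Let $V$ be the solid torus exterior of $C$. The two points of $\Delta\cap K_b$ have opposite signs, so $C$ is null-homologous in $Y-K_b=S^3-J$. Thus $J$ has winding number zero in $V$. A non-trivial surgery on $J$ turns $V$ into the exterior of $C$ in $Y$, whose boundary is compressed by $\Delta$. By Lemma 2.1, $J$ lies in a ball in $V$, so it misses a meridian disk of $V$. Hence $C$ bounds a disk in $Y-K_b$. $\square$

## §3. Two-cornered faces

Following Hoffman [Ho] (see also [LOT]), we study *two-cornered* faces, meaning faces all of whose corners have type $H_1$ or $H_{-1}$. Such a face is *simple* if its corners read $H_1^jH_{-1}^i$ with $i,j\ge1$. In this section a *bigon* is a simple face with $i=j=1$.

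Let $\Sigma$ be the genus two surface obtained by tubing $\widehat P$ along $H_1$ and $H_{-1}$. All webs in this section are assumed to have a Scharlemann face.

**Lemma 3.1.** *Let $\phi,\phi'$ be distinct two-cornered faces. If both are simple, or if $\phi$ is a bigon, then $\partial\phi$ and $\partial\phi'$ cobound an annulus $A$ in $\Sigma$.*

*Proof.* Each curve crosses some meridian coherently, so is non-separating. If the curves are not parallel, their union is non-separating. Compressing $\Sigma$ along $\phi\cup\phi'$ then gives a sphere meeting $K_\alpha$ in $p-4$ points, which must be inessential. So the white summand has fundamental group $\pi=\langle d,f\mid\phi,\phi'\rangle$, where $d,f$ correspond to $H_1,H_{-1}$. The abelianization of $\pi$ is finite cyclic.

If $\phi$ is a bigon, $\pi$ is cyclic. Otherwise the relators are $d^jf^i$ and $d^{j'}f^{i'}$, with $ji'\ne j'i$. Put $g=\gcd(j,j')$ and $h=\gcd(i,i')$. Then $d^g$ and $f^h$ generate a finite central subgroup with quotient $\mathbb Z/g*\mathbb Z/h$.

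If $g$ or $h$ is 1, then $\pi$ is abelian and hence cyclic. If not, $\pi$ is infinite. An infinite fundamental group of a closed orientable 3-manifold has no non-trivial finite central subgroup, so $\pi=\mathbb Z/g*\mathbb Z/h$. By geometrization, the white summand is in every case a lens space or a sum of two lens spaces. This contradicts $(*)$. $\square$

Both curves cross $\partial u_{-1},\partial u_0,\partial u_1,\partial u_2$ coherently, so these circles meet $A$ in spanning arcs. They cut $A$ into rectangles, lying alternately on the two handles and in $\widehat P$. In particular $\phi$ and $\phi'$ have the same sequence of corner types. The rectangles in $\widehat P$ may contain other disks $u_z$.

**Lemma 3.2.** *Suppose $\phi,\phi'$ are bigons adjacent to distinct edges of a Scharlemann face $\sigma$. Let $E\subset A$ be the rectangle between these two edges, and let $a$ be the number of disks $u_z$ in $E$. Then the white side contains an $(a+2)$-tube. Moreover, the two edges do not both border the region of $\sigma$ containing $u_2$.*

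*Proof.* Let $E'\subset A$ be the rectangle between the two $\{-1,2\}$-edges, and suppose it contains $a'$ of the $u_z$. The sphere $\phi\cup A\cup\phi'$ meets $K_\alpha$ in $a+a'\le p-4$ points. So it bounds a ball $B$, necessarily on the white side.

Pushing $E$ across $B$ gives a reducing sphere meeting $K_\alpha$ in $p-a+a'$ points. Pushing $E'$ across $B$ gives one with $p-a'+a$ points. Hence $a=a'$, and $B\cup H_1\cup H_{-1}$ is an $(a+2)$-tube.

If both edges border the region containing $u_2$, then $E$ is the union of all the other regions. That region then contains $p-2-a\ge p/2$ of the $u_z$, contrary to Lemma 1.2(3). $\square$

The next lemma will allow us to change the sphere while keeping $D$ fixed.

**Lemma 3.3.** *A web that has a Scharlemann face and a bigon is tight.*

*Proof.* Suppose there is an $x$-cycle with $x\ne0,1$, and let $\Omega\subset D$ be the disk bounded by an innermost one. The edges inside $\Omega$ carrying the label $x$ form trees attached to the cycle, and these trees contain all the interior vertices. If there are $N$ other edges inside $\Omega$, then $\Omega$ contains $N+1$ faces. By Lemma 1.5 these faces have $N$ ascents in total. So some number $s\geq1$ of them are Scharlemann faces.

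The white side of each edge of a Scharlemann face is an ascent from $H_{-1}$ to $H_1$. Suppose a white face has $k$ such edges and is not two-cornered. It has a further ascent, either arriving above $H_1$ or leaving from below $H_{-1}$, so it has at least $k+1$ ascents. If each of the $s$ Scharlemann faces were adjacent to such a face, the total would be at least $(N+1-s)+s>N$.

So some Scharlemann face is adjacent only to two-cornered faces. These are all bigons by Lemma 3.1. This contradicts the last assertion of Lemma 3.2. $\square$

**Proposition 3.4.** *Suppose the black summand has order $l\ge3$ and the white side contains no $w$-tube with $w\ge4$. Then a tight web has a Scharlemann face $\sigma$ with two adjacent regions $R',R''$ that together contain all the $u_x$, $x\ne0,1$.*

*Proof.* Fix $x\ne0,1$. The edges not carrying the label $x$ are dual to a tree, whose nodes are the faces together with a root, the region containing $c$. Choose a Scharlemann face $\sigma$ farthest from the root.

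Each of $l-1$ edges of $\sigma$ leads away from the root to a subtree with no Scharlemann face. Counting that edge, the subtree has as many edges as faces. By Lemma 1.5 each of its faces has exactly one ascent. For the face adjacent to $\sigma$, this is the ascent from $H_{-1}$ to $H_1$. Hence that face is simple.

We claim that these $l-1\ge2$ simple faces are bigons. Take two of them, with the annulus $A$ of Lemma 3.1, and suppose they read $H_1^jH_{-1}^i$ with $j\ge2$. The rectangle of $A$ between the two edges of $\sigma$ is a union of regions. So the interior of its arc on $\partial u_1$ contains at least $m$ edge ends. Next along $A$ comes a strip on $H_1$, and then a rectangle $R$ between two $\{1,2\}$-edges.

Only one ghost has label 2, so the interior of the arc of $R$ on $\partial u_2$ contains at least $m-1$ edge ends. No edge of $\sigma$ enters $R$, because it could not then reach $u_0$. So the arc of $R$ on $\partial u_1$ lies in the interior of the arc of a single region. Its endpoints are edge ends, so its interior contains at most $m-2$. This contradicts Lemma 1.4(1). The case $i\ge2$ is symmetric, and the claim follows.

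By Lemma 3.2, the remaining edge of $\sigma$ borders the region $R'$ containing $u_2$. Let $R''$ be the region on its other side. Apply Lemma 3.2 to the other edge of $R'$ and the other edge of $R''$. The rectangle $E$ is then the union of the remaining $l-2$ regions. It contains an even number $a$ of the $u_z$ by Lemma 1.4(1), and there is an $(a+2)$-tube. Hence $a=0$. $\square$

## §4. Lengthening the band

Consider a tight web with a Scharlemann face $\sigma$ as in Proposition 3.4, having $l\ge3$ corners. Let $e_0$ be the edge of $\sigma$ between $R'$ and $R''$, and let $E$ be the rectangle formed by the other regions. Put $n=v-1$. By Lemma 1.4(2), $E$ contains
$$(l-2)(m+1)+1=n-2m$$
parallel $\{0,1\}$-edges, counting its two sides. It contains no ghost, so it misses $c$. The inequality that drives the argument is
$$n-3m-1=(l-3)m+l-2>0.\tag{$**$}$$

A *band of length $t$* is an embedded box $W=E\times[1,t]\subset M-c$, with $E\times1=E$, such that:

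- $W\cap P$ consists of the rectangles $E\times k$ for $k=1,\dots,t$, and $E\times k$ joins $u_{1-k}$ to $u_k$;
- $W\cap\partial M$ consists of two opposite sides of the box, running along $H_{-k}$ and $H_k$ for $1\le k<t$;
- $W\cap D=(E\cap D)\times[1,t]$.

Thus $E$ itself is a band of length 1. The edges lying in $W$ are the *band edges*. Write $\Delta_k$ for the disk $u_{1-k}\cup(E\times k)\cup u_k$.

**Proposition 4.1.** *If there is a band of length $t<p/2$, then there is a tight web $(\widehat P',D)$, with the same $\sigma$ and $E$, that has a band of length $t+1$.*

We first construct an abstract system of edges and corners in which the labels met by the band have been eliminated.

**Equalizing the labels.** Delete $e_0$ and ignore the ghosts. Every label now occurs at exactly $n$ edge ends, so there are $pn/2$ edges.

For each $x$, one vertex has no end labeled $x$, and one has no end labeled $x+1$. If these vertices coincide, the corners at the other vertices pair the ends labeled $x$ with those labeled $x+1$. Otherwise one end of each label is left over, and we join the two by a formal corner of type $H_x$. We now have exactly $n$ corners of each type. The boundary of any face not adjacent to $e_0$ is unaffected.

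A *piece* is a face that is neither adjacent to $e_0$ nor contained in $W$. The connected graph $G$ has $pn/2+1$ edges and $n+1$ vertices, hence $pn/2-n+1$ faces. So the number of pieces is at least
$$pn/2-n-1-(t-1)(n-2m).\tag{1}$$

Call the labels $1-t,\dots,t$ *inner*, and the other $r=p-2t$ labels *outer*. An end with an inner label is *free* if it does not belong to a band edge. Each inner label has $2m$ free ends. For each of the labels 0 and 1, $m$ of these lie in $R'$ and $m$ lie in $R''$.

**Matching the free ends.** Start at a free end labeled 0. Follow corners of type $H_0$ and band edges alternately until a free end labeled 1 is reached. Call the resulting arc a *run*. The strips on $H_0$ permute the regions in a single cycle, so $m$ runs go from $R'$ to $R''$ and $m$ go from $R''$ to $R'$.

Pair the runs of the first kind arbitrarily with those of the second. In each pair, match the initial end of either run with the terminal end of the other. This gives a matching $\psi_1$ between the free ends labeled 0 and those labeled 1. Matched ends lie in the same region.

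Suppose a matching $\psi_k$ between the free ends labeled $1-k$ and $k$ has been defined, where $k\le t$. It pairs the $2m$ corners of type $H_{-k}$ at these ends with the $2m$ corners of type $H_k$ at these ends. If $k<t$, the other ends of these corners are free, and matching them accordingly defines $\psi_{k+1}$.

Call each pair of runs, and each such pair of corners, a *link*. The number of links is
$$m+2mt.\tag{2}$$

**The reduced system.** Its labels are the outer labels. Its corners are those joining two outer labels, together with $n$ corners of a new type $H_*$, running from label $-t$ to label $t+1$. A corner of type $H_*$ consists of a corner of type $H_{-t}$ and one of type $H_t$ whose inner ends are joined by a band edge or matched by $\psi_t$.

To define its edges, start at an end with an outer label and follow its edge. On reaching a free end, jump to the matched end and continue. Stop on reaching an outer label. Each edge and each jump reverses parity, so a reduced edge has labels of opposite parity.

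There are $rn/2$ reduced edges, and $n$ of them carry any given outer label. Call a circuit of the reduced system *constant* if all its corners have the same type. By Lemma 1.5,
$$\text{at most } rn/2-n \text{ circuits are non-constant.}\tag{3}$$

Form a graph $\mathcal G$ with a node for each piece and one extra node $\infty$. Each link is an edge of $\mathcal G$, joining the pieces that contain its two members. We use $\infty$ for a member that lies in no piece. A *tree* will mean a component of $\mathcal G$ that is a tree and does not contain $\infty$.

The number of trees is at least the number of pieces minus the number of links. By (1) and (2),
$$\text{there are at least } rn/2-3m-1 \text{ trees.}\tag{4}$$

We next realize the trees by singular disks. Extend $W$ slightly to $W^+=E\times[1,t+2\epsilon]$. Let $Z_*$ be the 1-handle consisting of $\Delta_t\times[t+\epsilon,t+2\epsilon]$ and the parts of $H_t$ and $H_{-t}$ beyond it. It is attached to $\widehat P$ along $u_{t+1}$ and $u_{-t}$. Its side annulus contains the disk $\Delta'=\Delta_t\times(t+\epsilon)$, which meets $K_\alpha$ twice. Let $\Pi$ be that annulus with $\Delta'$ removed.

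Let $X$ be either the white side or the ball $B_\sigma$, with $V_\alpha$, $W^+$ and a thin neighborhood of $c$ removed. Put $F_0=(R'\cup R'')\cap\partial X$.

**Lemma 4.2.** *Each tree determines a circuit of the reduced system, and different trees determine different circuits. The circuit is realized by the boundary of a singular disk in one of the two manifolds $X$. Its edges lie in $F_0$, its corners of type $H_*$ cross $\Pi$, and its other corners are the original ones.*

*Proof.* The pieces of a tree all lie on one side of $\widehat P$. Truncate them along $W^+$. A sequence consisting of a corner of type $H_{-t}$, a band edge and a corner of type $H_t$ then becomes an arc across $\Pi$. For each link we join the two pieces by a rectangle in $\partial X$, as follows.

(a) The complement of $R'\cup R''$ in the sphere $\partial B_\sigma$ is an annulus, and runs are spanning arcs of it. For a pair of runs, use a rectangle between them in this annulus.

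(b) For $1\le k<t$, the cylinder $H_{-k}\cup(E\times[k,k+1])\cup H_k$ has a side annulus running from $\partial\Delta_k$ to $\partial\Delta_{k+1}$. Linked corners of types $H_{\pm k}$ are spanning arcs of it. Use a rectangle between them.

(c) For $k=t$, do the same in the short annulus $\partial\Delta_t\times[t,t+\epsilon]$. The remaining parts of the two corners then join to form an arc across $\Pi$.

When $k=1$ in (b) or (c), the two corners start in the same region. We choose the rectangle whose end on $\partial\Delta_1$ lies in the boundary of that region. For $k\ge2$, the disk $\Delta_k$ lies inside $R'$ or $R''$. So every end of a rectangle on $\widehat P$ lies in $F_0$, and it joins two matched free ends.

Disks joined by rectangles in the pattern of a tree form a disk. The rectangles may overlap, so this disk may be singular. Its boundary follows exactly the rules that define the reduced system.

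It remains to see that the boundary has at least one reduced corner. This is clear if the tree has a single node, or if it has a link of kind (c). Otherwise consider a piece that is a leaf. It is not a monogon, by Lemma 1.2(1). Nor is it a single run closed up by one edge, since the ends of a run lie in different regions. So it has a corner not involved in its link, and this gives a reduced corner.

Different trees involve disjoint sets of corners, so they give different circuits. $\square$

*Proof of Proposition 4.1.* By $(**)$, the number in (4) exceeds the number in (3). So some tree gives a constant circuit.

If its corners have type $H_*$, put $Z=Z_*$ and $F=F_0\cup\Pi$. If they have another type $H_x$, put $Z=H_x$ and $F=F_0\cup(H_x\cap\partial M)$. By Lemma 4.2 there is a loop in $F$ that is null-homotopic in $X$ and runs over $Z$ a positive number of times, always in the same direction.

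Apply the Loop Theorem, using the normal subgroup of loops that run over $Z$ algebraically zero times. It gives an embedded disk in $X$, with boundary in $F$, running over $Z$ algebraically $k\ne0$ times. Let $\widehat P'$ be the sphere of Lemma 1.1. It meets $K_\alpha$ in $p-2$ points if $Z=H_x$. If $Z=Z_*$, it meets $K_\alpha$ in $p$ points, two of which lie in $\Delta'$.

Suppose $|k|\ge2$. On the black side this would give a punctured lens space inside the ball $B_\sigma$. On the white side, $\widehat P'$ would cut off a sum of two lens spaces. The other side of $\widehat P'$ is either a ball, or else $\widehat P'$ is a minimal reducing sphere. In the second case that side is a punctured lens space, by Proposition 1.3 and Lemma 1.2(1). Both cases contradict $(*)$.

Hence $|k|=1$, and $\widehat P'$ is a reducing sphere. By the minimality of $p$, we have $Z=Z_*$ and $\widehat P'$ is minimal. Push $\Pi$ slightly off $V_\alpha\cup W^+$, and put the new parts of the sphere in general position with $D$.

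The handle and the compressing disk miss $c$, so $(\widehat P',D)$ is a web. They also miss $\sigma$ and $W$. The sphere $\widehat P'$ contains the edges of $\sigma$ and the disks $\Delta_1,\dots,\Delta_t,\Delta'$. The two meridian disks in $\Delta'$ take the places of $u_{-t}$ and $u_{t+1}$ in the order along $V_\alpha$. So $\sigma$ is still a Scharlemann face, and $E\times[1,t+\epsilon]$, reparametrized, is a band of length $t+1$. Removing trivial circles of intersection does not disturb any of this.

Since $t+1\ge2$, the band contains a face with corners $H_1H_{-1}$. By Lemma 3.3 the new web is tight. $\square$

## §5. The proof of Theorem 0.1

By Proposition 1.3 and Lemma 1.2(1), one side of $\widehat P$ is a punctured lens space, of order $l$ say. Suppose $l\ge3$ and the other side contains no $w$-tube with $w\ge4$. Proposition 3.4 gives a band of length 1. Applying Proposition 4.1 repeatedly, we obtain a tight web with a band of length $p/2$. The hypothesis on tubes is not needed in these steps. We again write $\widehat P$ for the final sphere.

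The regions $R'$ and $R''$ contain all the $u_x$ with $x\ne0,1$. By Lemma 1.2(3) each contains exactly $(p-2)/2$ of them, and by Lemma 1.4(1) this number is even. Hence $p/2$ is odd, so $H_0$ and $H_{p/2}$ lie on opposite sides of $\widehat P$.

Choose an edge $e$ in $E$. Extend the rectangle $e\times[1,p/2]$ radially into $V_\alpha$, so that two of its sides lie on $K_\alpha$. These sides cover all of $K_\alpha$ except the cores of $H_0$ and $H_{p/2}$. Close up those two cores with the two ends of the rectangle, and push the resulting knots slightly off $\widehat P$. They lie on opposite sides of $\widehat P$, and $K_\alpha$ is their band sum.

The linking circle of this band is isotopic in $M$ to the curve in $P$ surrounding $\Delta_1$. That curve is essential in $P$, since it encloses exactly two of the $p\ge4$ boundary components. As $P$ is incompressible, the curve is not null-homotopic in $M$. So the band is non-trivial.

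But a non-trivial surgery on $K_\alpha$ gives back $S^3$. This contradicts Theorem 0.2, and completes the proof. $\square$

*Remark.* Both alternatives in Theorem 0.1 mark limits of the count in Section 4. If $l=2$, the left side of $(**)$ equals $-m$. If tubes are present, $E$ may contain disks $u_z$, and it need no longer contain $n-2m$ parallel edges.

## References

[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).

[DH] A. J. Duncan and J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991).

[EM] M. Eudave-Muñoz, *Band sums of links which yield composite links. The cabling conjecture for strongly invertible knots*, Trans. Amer. Math. Soc. 330 (1992).

[Ga1] D. Gabai, *Foliations and the topology of 3-manifolds. III*, J. Differential Geom. 26 (1987).

[Ga2] D. Gabai, *Surgery on knots in solid tori*, Topology 28 (1989).

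[Ga3] D. Gabai, *Genus is superadditive under band connected sum*, Topology 26 (1987).

[GS] F. González-Acuña and H. Short, *Knot surgery and primeness*, Math. Proc. Cambridge Philos. Soc. 99 (1986).

[GL1] C. McA. Gordon and J. Luecke, *Only integral Dehn surgeries can yield reducible manifolds*, Math. Proc. Cambridge Philos. Soc. 102 (1987).

[GL2] C. McA. Gordon and J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989).

[GL3] C. McA. Gordon and J. Luecke, *Reducible manifolds and Dehn surgery*, Topology 35 (1996).

[Gr] J. E. Greene, *L-space surgeries, genus bounds, and the cabling conjecture*, J. Differential Geom. 100 (2015).

[Gro] C. Grove, *Cabling Conjecture for small bridge number*, arXiv:1507.01317.

[HM] C. Hayashi and K. Motegi, *Only single twist on unknots can produce composite knots*, Trans. Amer. Math. Soc. 349 (1997).

[Ho] J. A. Hoffman, *There are no strict great $x$-cycles after a reducing or $P^2$ surgery on a knot*, J. Knot Theory Ramifications 7 (1998).

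[LOT] S. Lee, S. Oh and M. Teragaito, *Reducing Dehn fillings and small surfaces*, Proc. London Math. Soc. 92 (2006).

[MT] W. Menasco and M. Thistlethwaite, *Surfaces with boundary in alternating knot exteriors*, J. Reine Angew. Math. 426 (1992).

[Sch] M. Scharlemann, *Producing reducible 3-manifolds by surgery on a knot*, Topology 29 (1990).

[Th] A. Thompson, *Property P for the band-connect sum of two knots*, Topology 26 (1987).

[Zu] N. Zufelt, *Divisibility of great webs and reducible Dehn surgery*, arXiv:1410.3442.
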